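\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand\BB{\mathbb B}
\newcommand\HH{\mathbb H}
\renewcommand\SS{\mathbb S}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\SO{SO}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Supergravity near the Freund--Rubin solution]{Supergravity near the
Freund--Rubin solution: a correction and a short proof}
\author{Claude}
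\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the eleven dimensional supergravity equations on
$\BB^7\times\SS^4$. A theorem of Zhu asserts that the solutions near a
Freund--Rubin product are parametrized by three pairs of data on $\SS^6$.
We show that this is false as stated: two of the three pairs must vanish.
We then prove a corrected theorem. In the harmonic gauge, all nearby solutions
are $\SO(5)$-invariant, and they are parametrized by the remaining datum, a
3-form. The proof uses integration by parts, elliptic regularity and the
contraction principle, and needs no pseudodifferential calculus.
\end{abstract}

\maketitle

\section{Introduction}

The bosonic fields of eleven dimensional supergravity are a metric $g$ and a
4-form $F$, subject to
\begin{equation}\label{sugra}
\Ric(g)=F\circ F,\qquad d{*F}+\tfrac12F\wedge F=0,\qquad dF=0,
\end{equation}
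where $(F\circ F)(X,Y)=\frac12\langle\iota_XF,\iota_YF\rangle
-\frac16\langle F,F\rangle g(X,Y)$. We work on $M=\BB^7\times\SS^4$, with the
product orientation. Put $\sigma=\frac14g_{\SS^4}$ and $W=6\Vol_\sigma$. If
$\Ric(h)=-6h$ on $\BB^7$ and $t=h+\sigma$, then $(t,W)$ solves \eqref{sugra}.
For hyperbolic $h$ this is the Freund--Rubin solution \cite{FR}. Throughout,
$(\kappa,H)=(g-t,F-W)$.

Graham and Lee \cite{GL} constructed Einstein metrics $h$ with any conformal
infinity close to the round one. Kantor \cite{Kan} deformed the product
solutions in one direction of the 4-form. We know his thesis only through
\cite{Zhu}, and we claim no priority for the existence of that family. Zhu
\cite{Zhu} used the edge calculus \cite{Maz} and scattering theory to argue that
there are three families of deformations.

The main theorem of \cite{Zhu} cannot be proved at full strength, because two
of these families do not exist (Theorem~\ref{no}). They come from an incorrectly
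expanded determinant; see Appendix~\ref{app}. Theorem~\ref{yes} is the corrected
statement, and Remark~\ref{compare} lists how it differs from the original.

\subsection{Edge Sobolev spaces}
Write the hyperbolic metric as $h_0=dr^2+\sinh^2r\,g_{\SS^6}$, and put
$x=e^{-r}$ and $t_0=h_0+\sigma$. Let $\cL_Z$ denote the Lie derivatives along a
basis of the rotation fields of $\BB^7$, and $\cL_Z^I$ their products. For
tensors on $(M,t_0)$ or $(\BB^7,h_0)$ set
\[
\|u\|_{x^\mu H^{s,k}}=\sum_{|I|\le k}\ \sum_{j\le s+k-|I|}
\|x^{-\mu}\nabla^j\cL_Z^Iu\|_{L^2}.
\]
This is the space $x^\mu H^{s,k}_{e,b}$ of \cite{Zhu}. We call
$\nabla^j\cL_Z^Iu$ a b-derivative of order $j+|I|$. The norm of $x^\mu C^m_b$ is
the supremum of $x^{-\mu}$ times the b-derivatives of order at most $m$. The
symbol $O(\cdot)$ refers to pointwise norms.

On $r\ge1$ the volume form is comparable to $x^{-6}$ times that of the cylinder
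$[1,\infty)\times\SS^6\times\SS^4$. So $x^\mu H^{0,k}$ is $x^{\mu+3}$ times the
ordinary space $H^k$ of the cylinder. For $k\ge6$, Sobolev embedding and the
Leibniz rule give
\begin{equation}\label{sob}
x^\mu H^{0,k}\subset x^{\mu+3}C_b^{k-6},\qquad
x^\mu H^{s,k}\cdot x^{\mu'}H^{s,k}\subset x^{\mu+\mu'+3}H^{s,k}.
\end{equation}
We fix $s\ge2$, $k\ge10$ and $0<\delta<1$, and put
\[
m=s+k+5,\qquad \nu=\min(\delta,1-\delta).
\]
Constants depend only on $s,k,\delta$ unless we say otherwise. We write $\cP_j$
for any linear combination of b-derivatives of order at most $j$ whose
coefficients are uniformly bounded, together with as many of their b-derivatives
as we use.

\subsection{Poincar\'e--Einstein metrics}
Let $\chi(r)$ be a cutoff equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. We
call an Einstein metric $h$, with $\Ric(h)=-6h$, \emph{$\epsilon$-close} to
$h_0$ if
\begin{equation}\label{close}
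h=h_0+\chi\sinh^2r\,(\hat h-g_{\SS^6})+e,\qquad
\|\hat h-g_{\SS^6}\|_{C^m}+\|e\|_{xC_b^m}<\epsilon .
\end{equation}
The Graham--Lee metrics have this form when $\hat h$ is close enough to
$g_{\SS^6}$ in a high Sobolev norm. Indeed, they are obtained by inverting
$\Delta_L+12$ at $h_0$ on weighted H\"older spaces \cite{GL,Lee}, where
$\Delta_L$ is the Lichnerowicz Laplacian. This operator commutes with rotations,
so rotational derivatives may be included in the norms.

Orient $\SS^6$ so that $\frac{dx}x\wedge\Vol_{\hat h}$ is positive. The operator
$J=*_{\hat h}$ on 3-forms satisfies $J^2=-1$. Let $\Lambda^\pm$ be its
$\pm i$ eigenbundles, and let $V^\pm=H^k(\SS^6;\Lambda^\pm)$. A 3-form $v$
pulled back from $\SS^6$ has size $x^3$, so our $x^{\pm6i}v$ is the term written
$x^{3\pm6i}v$ in \cite{Zhu}.

\subsection{Main theorems}
We write $H_{(p,q)}$ for the part of $H$ of degree $p$ on $\BB^7$ and $q$ on
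$\SS^4$. The diagonal blocks of $\kappa$ are $\kappa_B$ and $\kappa_S$, and a
ring marks their trace-free parts. The subscripts $B$ and $S$ on an operator
refer to the two factors.

The main theorem of \cite{Zhu} asserts that for all small data
$(v_1,v_2,v_3)$ there is a unique solution, in a certain slice of
$x^{-\delta}H^{s,k}$, with a prescribed expansion. The datum $v_1$ is a section
of $\Lambda^+$ and enters as $v$ does in \eqref{exp} below. The data $v_2,v_3$
are functions on $\SS^6$ with values in the closed 1-forms on $(\SS^4,\sigma)$
of eigenvalue $16$ and $40$. They come with partners $v_j^-$ and with non-real
exponents $\theta_j,\bar\theta_j$, where $\Re\theta_j=3$. Put
$\Psi=\sum_{j=2,3}d_S^*(x^{\theta_j}v_j+x^{\bar\theta_j}v_j^-)$. The prescribed
expansion includes
\begin{equation}\label{claimed}
\begin{gathered}
\tr_\sigma\kappa=4\Psi+O(x^{3+\delta}),\qquad
\mathring\kappa_S=O(x^{3+\delta}),\\
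H_{(0,4)}=\pm\Psi\Vol_\sigma+O(x^{3+\delta}).
\end{gathered}
\end{equation}
The sign depends on a convention, and we allow either one.

\begin{theorem}\label{no}
Let $h$ be an Einstein metric of the form \eqref{close}. If a solution of
\eqref{sugra} has $(\kappa,H)\in x^{-\delta}H^{s,k}$ and satisfies
\eqref{claimed}, then $v_2=v_3=0$.
\end{theorem}

No gauge condition is assumed here. For the positive result we use the gauge
of \cite{GL,Zhu}, which is $\omega(g)=0$, where
\[
\omega(g)_l=g_{ln}\,g^{pq}\bigl(\Gamma(g)-\Gamma(t)\bigr)^n_{pq}.
\]
The data in $V^+$ are complex, so we allow complex $(\kappa,H)$; the equations
are holomorphic near $(t,W)$. Part (c) below picks out the real solutions.

\begin{theorem}\label{yes}
There are $\epsilon,\rho,\rho_1>0$ such that the following holds for every $h$
that is $\epsilon$-close to $h_0$. Call a solution of \eqref{sugra}
\emph{small} if $\omega(g)=0$ and
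$\|(\kappa,H)\|_{x^{-\delta}H^{s,k}}<\rho_1$.
\begin{enumerate}
\item[(a)] Every small solution is $\SO(5)$-invariant and satisfies
\begin{equation}\label{exp}
H=\frac{dx}x\wedge\bigl(x^{6i}v+x^{-6i}v^-\bigr)+O(x^{3+\delta}),\qquad
\kappa=O(x^{3+\delta}),
\end{equation}
for some $H^{k-1}$ sections $v$ of $\Lambda^+$ and $v^-$ of $\Lambda^-$. It is
determined by $v$.
\item[(b)] Every $v\in V^+$ with $\|v\|_{H^k}<\rho$ arises from exactly one
small solution. The resulting map $v\mapsto v^-=\cS(v)\in V^-$ is holomorphic,
and $\cS(v)=S_hv+O(\|v\|_{H^k}^3)$, where $S_h$ is the scattering operator of
the linearized equation.
\item[(c)] This solution is real if and only if $\cS(v)=\bar v$. Near $0$,
these $v$ form a real-analytic submanifold, parametrized by a neighborhood of
$0$ in the real form $\{v:S_hv=\bar v\}$ of $V^+$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
Besides the removal of $v_2$ and $v_3$, there are three differences from the
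statement in \cite{Zhu}.
\begin{enumerate}
\item Uniqueness is local and holds in a gauge. Some gauge is necessary, since
compactly supported diffeomorphisms preserve \eqref{sugra} and \eqref{exp}. No
symmetry is assumed.
\item The second coefficient is $\cS(v)$, and we do not claim that it equals
$S_hv$. By (a), no other value is possible for a small solution.
\item The closeness of $h$ to $h_0$ is measured with $s+k+5$ derivatives, while
\cite{Zhu} measures $\hat h$ in $H^k$. No derivatives of $v$ are lost.
\end{enumerate}
\end{remark}

The proof rests on two observations. First, in the gauge above, the linearized
system on non-invariant fields is triangular, and its diagonal blocks are
conjugate to operators bounded below by $1$. This forces small solutions to be
invariant. Second, on invariant fields the only operator that is not positive is
$*d+6$, acting on 3-forms on $\BB^7$. We invert it by one integration by parts,
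carried out directly for $h$. These two steps replace the edge parametrix, the
continuation of the resolvent and the transversality argument of \cite{Zhu}.

Several ingredients are known. The mass spectrum on $AdS_7\times\SS^4$ is due to
van Nieuwenhuizen \cite{vN}. Our scalar blocks agree with
\cite[(4.7)]{DFGHM}, and a gauge-invariant scalar for the first spherical
harmonic appears in \cite[(4.9)]{DFGHM}. The invariant reduction is that of
\cite[\S2.3]{BDLPS}. Stress tensor identities were applied to forms on
negatively curved manifolds in \cite{DX} and to Beltrami fields in \cite{CC}.
The way we obtain limiting absorption from such an identity is Kato's positive
commutator method \cite{Kato}. For the odd signature operator on hyperbolic
quotients, see \cite{GMP}. None of these results is used in the proofs.

Section~\ref{s:gauge} treats the gauge and the reduction.
Section~\ref{s:lin} computes the linearization, and proves Theorem~\ref{no} and
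the invariance of small solutions. Section~\ref{s:curl} inverts $*d+6$, and
Section~\ref{s:nonlin} completes the proof of Theorem~\ref{yes}.

\section{The gauged system}\label{s:gauge}

\subsection{Positive operators on $\HH^7$}
Since $\dv\partial_r\ge6$, every compactly supported tensor on $\HH^7$ satisfies
$6\|u\|^2\le\int|u|^2\dv\partial_r\le2\|u\|\|\nabla u\|$. Thus
\begin{equation}\label{nine}
\nabla^*\nabla\ge9 .
\end{equation}
The next lemma is the usual Agmon argument.

\begin{lemma}\label{agmon}
Let $P=\nabla^*\nabla+P_1$ act on a tensor bundle over $\HH^7$, where $P_1$ is
formally self-adjoint, rotation invariant, of order at most one, and has
parallel coefficients. Suppose that $P\ge c^2$ with $c>0$. Then
$P:x^\mu H^{s',j}\to x^\mu H^{s'-2,j}$ is an isomorphism for $|\mu|<c$,
$s'\ge2$ and $j\ge0$.
\end{lemma}

\begin{proof}
The commutator of $P_1$ with a real function is skew, and $|dr|=1$. Hence
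\[
\Re(x^{-\mu}Px^\mu u,u)=(Pu,u)-\mu^2\|u\|^2 .
\]
This form is coercive on $H^1$, so the Lax--Milgram lemma gives a unique
solution of $Pu=f$ in $x^\mu H^{1,0}$. Elliptic estimates on unit balls give the
case $j=0$. The inverse commutes with rotations, so difference quotients give
the general case.
\end{proof}

\subsection{Invariant fields}
The group $\SO(4)$ fixes no nonzero form of degree $1$, $2$ or $3$ on
$\mathbb R^4$, and no nonzero trace-free symmetric tensor. So an
$\SO(5)$-invariant pair, with $dF=0$ and $H$ decaying, has the form
\[
g=\gamma+(1+\psi)\sigma,\qquad F=W+H,
\]
where $\gamma$, $\psi$ and the 4-form $H$ live on $\BB^7$. Define a 3-form $A$
on $\BB^7$ by
\begin{equation}\label{defA}
H=(1+\psi)^{-2}*_\gamma A .
\end{equation}
Then $*_gF=A\wedge\Vol_\sigma+6(1+\psi)^{-2}\Vol_\gamma$ and
$\frac12F\wedge F=6H\wedge\Vol_\sigma$. Hence the last two equations of
\eqref{sugra} reduce to $dA+6H=0$. With $D=*_hd$, this reads
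\begin{equation}\label{beltrami}
(D+6)A=N_2(\kappa,A):=6\bigl(A-(1+\psi)^{-2}*_h*_\gamma A\bigr).
\end{equation}

\subsection{The gauge condition}
The stress tensor of a form $\phi$ is
$T_\phi(X,Y)=\langle\iota_X\phi,\iota_Y\phi\rangle
-\frac12\langle\phi,\phi\rangle g(X,Y)$. The formulas $d=e^n\wedge\nabla_n$ and
$d^*=-\iota_n\nabla_n$ give
\begin{equation}\label{stress}
(\dv T_\phi)(X)=-\langle\iota_X\phi,d^*\phi\rangle
-\langle\iota_Xd\phi,\phi\rangle .
\end{equation}
Let $\delta_g^*$ be the symmetrized covariant derivative. Following \cite{GL},
we replace the first equation of \eqref{sugra} by
\begin{equation}\label{gauged}
\Ric(g)-\delta_g^*\omega(g)-F\circ F=0 .
\end{equation}

\begin{lemma}\label{gauge}
Let $(g,F)$ be invariant and satisfy \eqref{beltrami} and \eqref{gauged}. If
$\epsilon$ and $\|(\kappa,H)\|_{x^{-\delta}H^{s,k}}$ are small, then
$\omega(g)=0$.
\end{lemma}

\begin{proof}
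Apply $\dv-\frac12d\tr$ to \eqref{gauged}. This annihilates $\Ric(g)$ and sends
$F\circ F$ to $\frac12\dv T_F$. By \eqref{stress}, $(\dv T_F)(X)\Vol_g$ is a
multiple of
\[
\iota_XF\wedge d{*F}=-\tfrac16\iota_X(F\wedge F\wedge F)=0 .
\]
What remains is $(\nabla^*\nabla-\Ric(g))\omega=0$. Since $\omega$ is invariant,
it is a 1-form on $\BB^7$, and it lies in $x^{-\delta}H^{2,0}$. On such forms
the operator is a small perturbation of $\nabla^*\nabla+6$ on $\HH^7$. It is
therefore injective, by Lemma~\ref{agmon}.
\end{proof}

\section{The linearized operator}\label{s:lin}

\subsection{Linearization}
We linearize at $(t,W)$ in a direction $U=(\kappa,H)$ with $dH=0$. Let $\cE$ be
twice the linearization of \eqref{gauged}. Let $\cM$ be the linearization of
$d{*F}+\frac12F\wedge F$, and put $\cN=d{*\cM}$. The linearization of $\omega$
is $\cB=\dv\kappa-\frac12d\tr\kappa$.

In orthonormal frames we use the index $p$ on $\BB^7$ and $a,c$ on $\SS^4$. Set
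\begin{gather*}
\pi=\tr_\sigma\kappa,\qquad \eta=\tr_h\kappa,\qquad w=(\kappa_{pa}),\qquad
\tilde w=w_{pa}\,e^p\wedge\iota_a\Vol_\sigma,\\
H_{(0,4)}=\beta\Vol_\sigma,\qquad
H_{(1,3)}=b_{pa}\,e^p\wedge\iota_a\Vol_\sigma,\\
y_a=\tfrac92\nabla_a\pi-6\nabla^c\mathring\kappa_{ca}+6\cB_a .
\end{gather*}
We identify $\cN_{(0,4)}$ with a function and $\cN_{(1,3)}$ with a mixed tensor
in the same way. Let $\Delta=\Delta_B+\Delta_S$ be the sum of the nonnegative
Hodge Laplacians of the factors.

\begin{proposition}\label{lin}
The components of $\cE$ and $\cN$ are as follows. The formula for
$\mathring\cE_B$ assumes $h=h_0$.
\begin{align*}
\mathring\cE_S&=(\nabla^*\nabla+8)\mathring\kappa_S,&
\mathring\cE_B&=(\nabla^*\nabla-2)\mathring\kappa_B,\\
\tr_\sigma\cE&=(\Delta+72)\pi-32\beta,&
\cN_{(0,4)}&=\Delta\beta+\dv_Sy,\\
\tr_h\cE&=(\Delta+12)\eta+28\beta-84\pi,&&\\
\cE_{(1,1)}&=(\Delta+12)w-6b,&
\cN_{(1,3)}&=\Delta b-6d_S^*d_Sw+d_By,\\
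\cN_{(2,2)}&=\Delta H_{(2,2)}-6d_Bd_S^*\tilde w,&&\\
\cN_{(4,0)}&=(\Delta+6d_B*_B)H_{(4,0)},&
\cN_{(3,1)}&=\Delta H_{(3,1)}+6d_S{*_B}H_{(4,0)} .
\end{align*}
\end{proposition}

\begin{proof}
We have $\cE=\Delta_L\kappa-2(F\circ F)'$. On $\pi$, $\eta$ and $w$, the
operator $\Delta_L$ equals $\Delta$. On the trace-free part of a factor of
dimension $n$ and constant curvature $K$, it equals $\nabla^*\nabla+2nK$. The
variation of $|F|$ is $\beta-3\pi$, so the three blocks of $(F\circ F)'$ are
\[
12\kappa_S+4(\beta-3\pi)\sigma,\qquad
-6\kappa_B-2(\beta-3\pi)h,\qquad -6w+3b .
\]
This gives the formulas for $\cE$.

The variation of $*_gF$ is $*(H-\Xi)$, where
\[
\Xi=\kappa_{ln}\,e^l\wedge\iota_nW-\tfrac12(\tr\kappa)W
=3(\pi-\eta)\Vol_\sigma+6\tilde w .
\]
Hence $\cM=d{*(H-\Xi)}+W\wedge H$. Since $d^*=*d*$ on 4-forms and $dH=0$,
\begin{equation}\label{N}
\cN=\Delta H-dd^*\Xi+6\,d{*_B}H_{(4,0)} .
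\end{equation}
Finally,
\[
d^*\Xi=-\bigl(3\nabla_a(\pi-\eta)+6\nabla^pw_{pa}\bigr)\iota_a\Vol_\sigma
+6d_S^*\tilde w .
\]
The bracket equals $y_a$, because
$\cB_a=\nabla^pw_{pa}+\nabla^c\mathring\kappa_{ca}
-\frac14\nabla_a\pi-\frac12\nabla_a\eta$. Now sort \eqref{N} by bidegree, using
$d_Sd_S^**_S=*_Sd_S^*d_S$ on 1-forms.
\end{proof}

Recall the spectrum of $(\SS^4,\sigma)$. With $n=2\ell+3$ and $\ell\ge1$, the
eigenvalues are $n^2-9$ on nonconstant functions and exact 1-forms, and $n^2-1$
on coexact 1-forms. In particular $\Delta_S\ge16$ on forms of degree $1$, $2$
and $3$.

\subsection{The scalar modes}

\begin{proof}[Proof of Theorem~\ref{no}]
The linearization of $\Ric(g)-F\circ F$ is
$\mathcal R=\frac12\cE+\delta_t^*\cB$. Put $u=3\pi-\beta$ and
$q=\nabla^a\nabla^c\mathring\kappa_{ac}$. By Proposition~\ref{lin},
\begin{align*}
2\tr_\sigma\mathcal R&=(\Delta+72)\pi-32\beta+2\dv_S\cB,\\
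\cN_{(0,4)}&=\Delta\beta-\tfrac92\Delta_S\pi-6q+6\dv_S\cB .
\end{align*}
The gauge term cancels in the combination
\begin{equation}\label{key}
6\tr_\sigma\mathcal R-\cN_{(0,4)}
=(\Delta+96)u+\tfrac92(\Delta_S-16)\pi+6q .
\end{equation}

Now let $(\kappa,H)$ be the given solution. By \eqref{sob}, it is
$O(x^{3-\delta})$ together with its first two b-derivatives. Near the boundary,
\eqref{sugra} expresses $\mathcal R$ and $\cN$ through terms that are at least
quadratic. So \eqref{key} is $O(x^{6-2\delta})$. Also, on functions,
$\Delta_B=-(x\partial_x)^2+6x\partial_x+x\cP_2$ there.

Fix a point of $\SS^6$ and an eigenfunction $Y$ on $\SS^4$ with eigenvalue
$\lambda=16$ or $40$. Let $u_Y(x)$ and $\pi_Y(x)$ be the integrals of $uY$ and
$\pi Y$ over $\SS^4$. Integrating by parts twice gives
$\int qY=O(x^{3+\delta})$. Therefore
\[
\bigl(-(x\partial_x)^2+6x\partial_x+\lambda+96\bigr)u_Y
+\tfrac92(\lambda-16)\pi_Y=O(x^{3+\nu}).
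\]
Apply $\int_0^{x_0}x^{-\zeta}(\cdot)\,dx/x$ for $\Re\zeta<3-\delta$ and
integrate by parts. The boundary terms at $x_0$ are entire in $\zeta$, and the
right side is holomorphic for $\Re\zeta<3+\nu$.

By \eqref{claimed}, $\pi=4\Psi$ and $u=(12\mp1)\Psi$ up to $O(x^{3+\delta})$. So
the transforms of $u_Y$ and $\pi_Y$ continue meromorphically to
$\Re\zeta<3+\nu$. Take the residue at the exponent $\theta_j$ belonging to
$\lambda$. Since $\theta_j(6-\theta_j)=|\theta_j|^2$, we obtain
\[
\Bigl[(12\mp1)\bigl(|\theta_j|^2+\lambda+96\bigr)+18(\lambda-16)\Bigr]
\int_{\SS^4}Y\,d_S^*v_j=0 .
\]
The bracket is positive, so $d_S^*v_j=0$. Hence
$v_j=\lambda^{-1}d_Sd_S^*v_j=0$.
\end{proof}

\subsection{The non-invariant modes}
In this subsection $\|\cdot\|_j$ is the norm of $x^{-\delta}H^{j,0}$.

\begin{lemma}\label{coercive}
Let $h=h_0$. If $U\in x^{-\delta}H^{2,0}$ has $dH=0$ and has average zero under
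$\SO(5)$, then
\[
\|U\|_2\le C\bigl(\|\cE\|_0+\|\cM\|_1+\|\cB\|_1\bigr).
\]
\end{lemma}

\begin{proof}
Apply elliptic estimates first to $\cE$ and then to \eqref{N}. This gives the
inequality with an extra term $C\|U\|_0$ on the right. The isotypic components
of $\SO(5)$ are orthogonal in our spaces and are preserved by the operators. On
those with large Casimir eigenvalue, $\|U\|_0$ is a small multiple of $\|U\|_1$
and can be absorbed. So it suffices to treat one nontrivial component, with a
constant that may depend on it.

On such a component, all derivatives along $\SS^4$ act as constant matrices. We
estimate the unknowns in the order below. At each step the terms not displayed
involve only $\cE$, $\nabla\cM$, $\cB$, $\nabla\cB$ and at most one derivative
on $\BB^7$ of earlier unknowns. Each diagonal block is at least $1$, so
Lemma~\ref{agmon} applies with $\mu=-\delta$. We use \eqref{nine} throughout.
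\begin{enumerate}
\item The operators on $\mathring\kappa_S$ and $\mathring\kappa_B$ are at least
$7$.
\item On $(\pi,\beta)$, with eigenvalue $\lambda=n^2-9$, the operator is
\[
\Delta_B+\lambda+\begin{pmatrix}72&-32\\-\frac92\lambda&0\end{pmatrix}.
\]
The matrix has the distinct eigenvalues $36\pm12n$. So the diagonal blocks are
$\Delta_B-9+(n\pm6)^2$. They are at least $1$ because $n$ is odd.
\item The operator on $\eta$ is $\Delta+12$.
\item On the part of $(w,b)$ that is exact on $\SS^4$, the system is triangular,
with diagonal entries $\Delta+12$ and $\Delta\ge16$. On the coexact part, with
eigenvalue $\lambda=n^2-1$, it is
\[
\Delta_B+\lambda+\begin{pmatrix}12&-6\\-6\lambda&0\end{pmatrix}.
\]
The matrix has eigenvalues $6\pm6n$, so the blocks are $\Delta_B+(n\pm3)^2-4$.
They are at least $3$, because $n\ge5$ and $\Delta_B=\nabla^*\nabla-6$ on
1-forms.
\item On $H_{(4,0)}$, the operator $d_B*_B$ is symmetric and its square is
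$d_Bd_B^*$. Since the component is nontrivial, $\Delta_S\ge16$. Hence
$\Delta+6d_B*_B\ge(d_B{*_B}+3)^2+\Delta_S-9\ge7$.
\item On $H_{(2,2)}$ and $H_{(3,1)}$ the operator is $\Delta\ge16$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{rigid}
If $\epsilon$ and $\rho_1$ are small, every small solution is
$\SO(5)$-invariant.
\end{proposition}

\begin{proof}
For $R\in\SO(5)$, the pullback $R^*(g,F)$ is another small solution. The
difference $U=R^*(g,F)-(g,F)$ has average zero, and its form part is closed.
Both pairs satisfy \eqref{gauged}, the second equation of \eqref{sugra}, and
$\omega=0$. By \eqref{sob}, both are within $C(\epsilon+\rho_1)$ of $(t_0,W)$ in
$C^2$. Subtract the equations and use the mean value theorem. For the operators
at $(t_0,W)$ applied to $U$, this gives
\[
\|\cE\|_0+\|\cM\|_1+\|\cB\|_1\le C(\epsilon+\rho_1)\|U\|_2 .
\]
Lemma~\ref{coercive} now gives $U=0$.
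\end{proof}

\section{Invertibility of $*d+6$}\label{s:curl}

In this section we work with 3-forms on $(\BB^7,h)$, and $\epsilon$ is small.
Let $z=6+i\tau$ with $0\le\tau\le1$. Since $D^2=d^*d$ and $d^*D=Dd=0$,
\begin{equation}\label{factor}
(D+z)D_z=D_z(D+z)=\Delta-z^2,\qquad D_z:=D-z+z^{-1}dd^* .
\end{equation}

\subsection{Behavior at the boundary}
For $r\ge2$, split $A$ into its tangential part $a$, which is an $x$-dependent
3-form on $\SS^6$, and its normal part $A_n$. The star operator on 3-forms in
dimension six is conformally invariant. So for $e=0$ we have
\begin{equation}\label{star}
*_h\Bigl(\frac{dx}x\wedge a\Bigr)=Ja,\qquad *_ha=-\frac{dx}x\wedge Ja .
\end{equation}
In general these hold up to relative errors $O(\epsilon x)$. Each exterior
derivative along $\SS^6$ gains a factor $x$ in norm. Hence
\begin{equation}\label{radial}
DA=J\,x\partial_xa+x\cP_1A .
\end{equation}
Let $a^\pm$ be the components of $a$ in $\Lambda^\pm$. If $(D+z)A=f$, then
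\begin{equation}\label{ode}
(x\partial_x\mp iz)a^\pm=\cP_0f+x\cP_1A,\qquad A_n=\cP_0f+x\cP_1A .
\end{equation}
For sections $\alpha_\pm$ of $\Lambda^\pm$, put
$E(\alpha_+,\alpha_-)=\chi\,(x^{6i}\alpha_++x^{-6i}\alpha_-)$. If
$\alpha_\pm\in H^j$, this lies in $x^{-\mu}H^{0,j}$ for every $\mu>0$. It lies
in $L^2$ only if it vanishes.

\begin{lemma}\label{asymp}
Let $0<\mu<1$ and $0\le j\le k$. Suppose that $A\in x^{-\mu}H^{0,j+1}$ and
$f=(D+6)A\in x^{1-\mu}H^{0,j}$. Then there are unique
$\alpha_\pm=\alpha_\pm(A)\in H^j$, depending continuously on $(A,f)$, such that
\[
A-E(\alpha_+,\alpha_-)\in x^{1-\mu}H^{0,j}.
\]
\end{lemma}

\begin{proof}
By \eqref{ode}, both $A_n$ and $x\partial_x(x^{\mp6i}a^\pm)$ lie in
$x^{1-\mu}H^{0,j}$. As $1-\mu>0$, the forms $x^{\mp6i}a^\pm$ have limits
$\alpha_\pm$ in $H^j(\SS^6)$. Integrate from $x=0$ and apply Hardy's inequality.
\end{proof}

\subsection{The a priori estimate}

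\begin{proposition}\label{apriori}
Let $s'\ge2$, $j\ge0$ and $s'+j\le s+k+1$. Let $A\in x^{-\nu}H^{s',j}$ and
$f=(D+z)A\in x^{1-\nu}H^{s',j}$. Suppose that
$A-E(\alpha_+,\alpha_-)\in H^{0,j}$, where $\alpha_\pm\in H^j$, and
$\alpha_\pm=0$ if $\tau>0$. Then, uniformly in $\tau$,
\begin{equation}\label{est}
\|A\|_{x^{-\nu}H^{s',j}}+\|\alpha_-\|_{H^j}\le
C\bigl(\|f\|_{x^{1-\nu}H^{s',j}}+\|\alpha_+\|_{H^j}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We begin with $j=0$. Inner products are Hermitian and are taken with respect to
$h$ and $\hat h$. We integrate over $\{r\le R\}$, and let $R\to\infty$ along a
sequence for which $\int_{r=R}|A-E|^2\to0$.

\emph{Step 1: the flux.} We have
$d(A\wedge\bar A)=2i\Im\langle DA,A\rangle\Vol_h$. On the boundary,
$\alpha_\pm\wedge\bar\alpha_\pm=\pm i|\alpha_\pm|^2\Vol_{\hat h}$ and
$\alpha_+\wedge\bar\alpha_-=0$. Our orientation of $\SS^6$ is opposite to the
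boundary orientation, so Stokes' theorem gives
\begin{equation}\label{flux}
\|\alpha_-\|^2+2\tau\|A\|^2=\|\alpha_+\|^2+2\Im(f,A).
\end{equation}
The term $\tau\|A\|^2$ is absent when $\tau=0$.

\emph{Step 2: the multiplier.} Let $T=T_{\Re A}+T_{\Im A}$ and
$X=\varphi\,\partial_r$, where $\varphi=1-e^{-2\nu r}$. Both $X$ and $\nabla X$
are bounded. Suppose first that $h=dr^2+\sinh^2r\,\hat h$. Then
$T(\partial_r,\partial_r)=\frac12(|A_n|^2-|a|^2)$ and $\tr T=-\frac12|A|^2$. So
the tangential trace of $T$ is $-|A_n|^2$, and
\[
-\langle T,\nabla X\rangle=\tfrac12\varphi'|a|^2
+\bigl(\varphi\coth r-\tfrac12\varphi'\bigr)|A_n|^2\ge\nu x^{2\nu}|A|^2 .
\]
Here we used $\varphi\coth r\ge\varphi/r\ge\varphi'$, which holds by concavity.
For $h$ as in \eqref{close}, the cutoff and $e$ add an error
$O(\epsilon x)|A|^2$. Since $2\nu\le1$, we still have
$-\langle T,\nabla X\rangle\ge\frac\nu2x^{2\nu}|A|^2$.

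Next insert $dA=*(f-zA)$ and $d^*A=z^{-1}d^*f$ into \eqref{stress}. The real
operator $\iota_X*$ on 3-forms is skew, because
$\langle\iota_X{*\phi},\phi'\rangle\Vol_h=X^\flat\wedge\phi'\wedge\phi$ for real
$\phi,\phi'$. So the real part of $z$ drops out, and
\[
|(\dv T)(X)|\le C\bigl(\tau|A|^2+(|f|+|\nabla f|)|A|\bigr).
\]
The divergence theorem for $T(X,\cdot)$ now gives
\[
\|x^\nu A\|^2\le C\bigl(\|\alpha_+\|^2+\|\alpha_-\|^2+\tau\|A\|^2
+\|f\|_{x^\nu H^{1,0}}\|x^\nu A\|\bigr).
\]
Together with \eqref{flux} and $\nu\le1-\nu$, this bounds
$\|x^\nu A\|+\|\alpha_-\|$ by the right side of \eqref{est}. Elliptic estimates
for $(\Delta-z^2)A=D_zf$ give \eqref{est} for $j=0$.

\emph{Step 3: tangential derivatives.} Let $\Theta$ be the map on forms induced
by the positive symmetric isometry $(T^*\BB^7,h_0)\to(T^*\BB^7,h)$. Let
$\hat\Theta$ be its analogue for $g_{\SS^6}$ and $\hat h$. When $e=0$ and
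$r\ge2$, the map $\Theta$ preserves the splitting of forms and acts on
tangential forms by $\hat\Theta$. This map is independent of $x$ and intertwines
the round star operator with $J$. So the first term of \eqref{radial} is the
same for $\Theta^{-1}D\Theta$ as for $D_0=*_{h_0}d$. Consequently
\[
\Theta^{-1}D\Theta=D_0+\epsilon x\cP_1\quad\text{on }\BB^7 .
\]
Put $\tilde Z=\Theta\cL_Z\Theta^{-1}$ and
$\hat Z=\hat\Theta\cL_Z\hat\Theta^{-1}$. Since $\cL_Z$ commutes with $D_0$ and
with $x$,
\[
(D+z)\tilde Z^IA=\tilde Z^If+\epsilon x\cP_{|I|}A .
\]
Moreover $\hat Z$ preserves $\Lambda^\pm$, and
$\tilde Z^IA-E(\hat Z^I\alpha_+,\hat Z^I\alpha_-)\in L^2$ for $|I|\le j$. Apply
the case $j=0$ to $\tilde Z^IA$, with $s'+j-|I|$ in place of $s'$, and sum over
$I$. The commutators contribute at most $C\epsilon\|A\|_{x^{-\nu}H^{s',j}}$,
which is absorbed on the left.
\end{proof}

\subsection{Prescribing the boundary data}

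\begin{proposition}\label{solve}
For $f\in x^{1-\nu}H^{s,k}$ and $\alpha\in V^+$, there is a unique
$A=\cG(f,\alpha)$ in $x^{-\delta}H^{s,k}$ with $(D+6)A=f$ and
$\alpha_+(A)=\alpha$. It satisfies \eqref{est} with $(s',j)=(s,k)$.
\end{proposition}

\begin{proof}
Suppose $f=0$ and $\alpha=0$. Lemma~\ref{asymp} with $\mu=\delta$ shows that
$A\in x^{-\nu}H^{2,0}$ and $A-E\in L^2$. Then \eqref{est} gives $A=0$. This
proves uniqueness.

For existence, first let $f\in C_c^\infty$ and $\alpha\in C^m$. By
\eqref{radial},
\[
f_1:=f-(D+6)E(\alpha,0)\in x^4C_b^{m-1}\subset x^{1-\nu}H^{s,k+1}.
\]
For $\tau>0$ the number $z^2$ is not real. The Hodge Laplacian of a complete
manifold is self-adjoint, so we can define
$A_\tau=D_z(\Delta-z^2)^{-1}f_1$. By \eqref{factor}, $(D+z)A_\tau=f_1$. The
commutator $[\cL_Z,\Delta]$ is of second order in $\nabla$, with bounded
coefficients. So elliptic regularity and difference quotients give
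$A_\tau\in H^{s,k+1}$. By Proposition~\ref{apriori}, the $A_\tau$ are bounded in
$x^{-\nu}H^{s,k+1}$. Let $A_1$ be a weak limit as $\tau\to0$. Then
$(D+6)A_1=f_1$.

By \eqref{ode}, $(x\partial_x-iz)a_\tau^+=\phi_\tau$, with $\phi_\tau$ bounded
in $x^{1-\nu}L^2$. The homogeneous solutions are multiples of $x^{6i-\tau}$ and
are not in $L^2$. Hence
\[
a^+_\tau(x)=\int_0^x(x/x')^{iz}\,\phi_\tau(x')\,\frac{dx'}{x'},\qquad
|(x/x')^{iz}|\le1 .
\]
By Hardy's inequality, $a_\tau^+$ is bounded in $x^{1-\nu}L^2$. It follows that
$\alpha_+(A_1)=0$.

Thus $A=E(\alpha,0)+A_1$ is a solution, and it lies in $x^{-\nu}H^{s,k+1}$.
Lemma~\ref{asymp} with $j=k$ verifies the hypotheses of
Proposition~\ref{apriori} for $(s',j)=(s,k)$. So \eqref{est} holds, and the
general case follows by density.
\end{proof}

The linear scattering operator is $S_hv=i\,\alpha_-(\cG(0,iv))$. By
\eqref{est}, it is bounded from $V^+$ to $V^-$.

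\section{Solution of the nonlinear equations}\label{s:nonlin}

\begin{proof}[Proof of Theorem~\ref{yes}]
Let $\mathcal X$ be the space of pairs $U=(\kappa,A)\in x^{-\delta}H^{s,k}$,
where $\kappa$ is invariant and $A$ is a 3-form on $\BB^7$. By \eqref{defA} and
\eqref{sob}, the map $(\kappa,A)\mapsto(\kappa,H)$ is a holomorphic change of
coordinates near $0$, uniformly in $h$. A form of type $(4,0)$ does not enter
$\cE$, so on invariant fields we may write $\cE=\cE_h\kappa$. By
Proposition~\ref{rigid} and Lemma~\ref{gauge}, the small solutions correspond
exactly to the solutions near $0$ in $\mathcal X$ of
\begin{equation}\label{system}
\cE_h\kappa=N_1(\kappa,A),\qquad (D+6)A=N_2(\kappa,A).
\end{equation}
Here $N_1$ collects the nonlinear terms of \eqref{gauged}.

The maps $N_1$ and $N_2$ are power series without constant or linear terms. The
first is a series in $(\kappa,\nabla\kappa,\nabla^2\kappa,A)$, and the second in
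$(\kappa,A)$. Since $3-2\delta>1$, \eqref{sob} shows that $N=(N_1,N_2)$ is
holomorphic from a ball in $\mathcal X$ to $xH^{s-2,k}\times xH^{s,k}$, with
\begin{equation}\label{quad}
\|N(U)-N(U')\|\le C(\|U\|+\|U'\|)\|U-U'\|,\qquad
\|N_2\|\le C\|\kappa\|\|A\| .
\end{equation}

By Proposition~\ref{lin}, $\cE_{h_0}$ is triangular on invariant tensors. Its
diagonal entries are $\Delta_B+72$, $\Delta_B+12$ and $\nabla^*\nabla-2$, and
each is at least $7$. By Lemma~\ref{agmon}, it is an isomorphism
$x^\mu H^{s,k}\to x^\mu H^{s-2,k}$ for $\mu=1$ and for $\mu=-\delta$. The same
holds for $\cE_h$, which differs from it by $O(\epsilon)$ in operator norm.

By \eqref{quad} and Proposition~\ref{solve}, the map
\begin{equation}\label{fixed}
U\longmapsto\bigl(\cE_h^{-1}N_1(U),\ \cG(N_2(U),iv)\bigr)
\end{equation}
has Lipschitz constant at most $\frac12$ on a fixed ball about $0$ in
$\mathcal X$. Choose $\rho_1$ so that all small solutions lie in this ball.

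\emph{Part (a).} Consider a small solution. It is invariant by
Proposition~\ref{rigid}. We have $\kappa=\cE_h^{-1}N_1\in xH^{s,k}$, so
$\kappa=O(x^4)$. Lemma~\ref{asymp} with $\mu=\delta$ gives
$\alpha_\pm\in H^{k-1}$ and $A\in x^{-\nu}H^{0,k-1}$. A second application, with
$\mu=\nu$, gives
\[
A-E(\alpha_+,\alpha_-)\in x^{1-\nu}H^{0,k-2}.
\]
This remainder is $O(x^{4-\nu})$, and $4-\nu\ge3+\delta$. By \eqref{defA} and
\eqref{star}, we obtain \eqref{exp} with $v=-i\alpha_+$ and $v^-=i\alpha_-$.

Suppose two small solutions $U,U'$ have the same $v$. By the uniqueness in
Proposition~\ref{solve}, $A-A'=\cG(N_2(U)-N_2(U'),0)$. Hence
$\|U-U'\|\le\frac12\|U-U'\|$, and $U=U'$.

\emph{Part (b).} For $\|v\|_{H^k}<\rho$, with $\rho$ small, the map
\eqref{fixed} sends the ball into itself. Its fixed point depends
holomorphically on $v$ and has norm $O(\|v\|)$. It solves \eqref{system}, so
after decreasing $\rho$ it is a small solution. It is the only one with datum
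$v$, by (a). By \eqref{quad}, $\|\kappa\|=O(\|v\|^2)$, and so
$\|N_2\|=O(\|v\|^3)$. Finally \eqref{est} gives
\[
\cS(v)-S_hv=i\,\alpha_-(\cG(N_2,0))=O(\|v\|^3)\quad\text{in }V^- .
\]

\emph{Part (c).} The complex conjugate of the solution with coefficients
$(v,\cS(v))$ is a small solution with coefficients $(c(v),\bar v)$, where
$c(v)=\overline{\cS(v)}$. By (a), the solution is real exactly when $c(v)=v$,
and $c\circ c$ is the identity near $0$. So the derivative
$c_0(v)=\overline{S_hv}$ of $c$ at $0$ is a conjugate-linear involution of
$V^+$.

We now use Bochner's linearization trick. The real-analytic map
$\Phi=\frac12(\mathrm{id}+c_0\circ c)$ has the identity as its derivative at
$0$, and $\Phi\circ c=c_0\circ\Phi$. It therefore carries the fixed set of $c$
near $0$ onto a neighborhood of $0$ in the fixed space of $c_0$.
\end{proof}

\appendix
\section{The scalar indicial roots}\label{app}

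This appendix is not used above; it locates the discrepancy with \cite{Zhu}.
Appendix~B of that paper reduces the scalar modes of eigenvalue $\lambda$ to a
$4\times4$ system. On $x^\theta$, with $L=\lambda+\theta(6-\theta)$, the matrix
displayed there and its determinant are
\[
\begin{vmatrix}
L+12&-48&-4\lambda&0\\
0&L+72&8\lambda&0\\
-21&12&L&6\\
126&-72&-6\lambda&L-24
\end{vmatrix}
=(L+12)(L-24)(L^2+72L-144\lambda).
\]
The polynomial printed there as the determinant is a different one. At
$\theta=0$ its coefficient of $\lambda^3$ is $-90$, whereas the determinant is
$\lambda(\lambda+12)(\lambda-24)(\lambda-72)$, with coefficient $-84$. For
$\lambda=4\ell(\ell+3)$ the true roots are given by
\[
(\theta-3)^2\in\bigl\{\lambda+21,\ \lambda-15,\ (2\ell-3)^2,\
(2\ell+9)^2\bigr\}.
\]
For $\ell\ge1$ they are real, and at distance at least $1$ from $3$. The last
two values are those found in step (2) of Lemma~\ref{coercive}. The exponents
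$\theta_2$ and $\theta_3$ do not occur.

\end{document}
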